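\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ssa}{\mathfrak{a}}
\newcommand{\ssb}{\mathfrak{b}}
\newcommand{\ssp}{\mathfrak{p}}
\newcommand{\ssq}{\mathfrak{q}}
\newcommand{\sst}{\mathfrak{t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Solutions of Adler's lattice equation associated with $N$-cycles of the B\"acklund transformation:\\ hyperelliptic functions suffice only for $N\le4$}
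\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An $N$-cycle is a solution of Adler's lattice equation that returns to itself after $N$ B\"acklund transformations. Atkinson and Nijhoff expressed the 2-cycles in elliptic functions, and expected longer cycles to be given by hyperelliptic Abelian functions. We show that this is so for $N=3,4$ and fails for every $N\ge5$. In the latter case the very general $N$-cycle is not even an algebraic function of hyperelliptic Abelian functions, whatever their genus. For $N\ge7$ this holds for every elliptic modulus, and for $N\ge10$ it holds for all B\"acklund parameters that are distinct and non-zero modulo half-periods. We solve the $N$-cycles on Prym varieties and prove that these varieties contain no hyperelliptic curve.
\end{abstract}

\section{Introduction}

Closed chains of B\"acklund transformations (BTs) were introduced by Weiss \cite{Weiss} as a source of finite-dimensional integrable systems in the theory of the Korteweg-de Vries equation. For Adler's lattice equation Q4 \cite{Adler}, the permutability condition for BTs of the Krichever-Novikov equation, they have supplied the basic non-trivial solutions. The chain of length one was solved by Atkinson, Hietarinta and Nijhoff \cite{AHN}. The chain of length two, which includes the reduction of Joshi et al.\ \cite{Joshi}, was solved by Atkinson and Nijhoff \cite{AN}. Both solutions are elliptic functions on a deformation of the curve of lattice parameters.

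For a chain of length $N>2$, called an $N$-cycle, the authors of \cite{AN} anticipated a parameterisation by hyperelliptic Abelian functions. This is what happens for degenerations of Adler's equation: the finite-gap solutions of the cross-ratio equation \cite{HMNP} and of Q1 \cite{XCN} come from hyperelliptic curves. On the other hand, the Landau-Lifshitz and Krichever-Novikov equations, whose spectral parameter is elliptic, have been integrated in Prym theta functions \cite{Bobenko,Novikov}. A formula in Prym functions does not settle the matter, because a Prym variety can be isogenous to a hyperelliptic Jacobian, or be a quotient of one of much larger genus.

In this article we will decide the question for every $N$. Hyperelliptic functions suffice when $N\le4$, and for $N\ge5$ no hyperelliptic functions of any genus will do. The precise statement is in section \ref{sec:cycle}.

We first solve the $N$-cycles as translations on Prym varieties of dimension $h=\lceil N/2\rceil$. This step uses established ideas, namely the spectral correspondence \cite{BNR} and the interpretation of a BT as a Hecke modification, or as a shift of a line bundle \cite{KV,LOZ}. We carry it out because we need to know exactly which varieties occur.

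The main step is to exclude hyperelliptic curves from these varieties. Pirola \cite{Pirola} did this for the very general abelian variety of dimension at least three. The closest result to ours is that of Naranjo and Pirola \cite[Theorem 1.4]{NP}: in a family of abelian varieties of dimension $h\ge3$ with at least $2h$ moduli, the very general member is not a quotient of a hyperelliptic Jacobian. That theorem applies to our Prym varieties when the elliptic modulus and the B\"acklund parameters all vary. With the modulus fixed there are at most $2h-1$ moduli, and with the B\"acklund parameters fixed as well there are at most $h$. We will follow \cite{NP} in differentiating the periods, but replace the count of moduli by a condition of linear algebra that is effective for these smaller families.

\section{Adler's lattice equation and its Lax matrix}\label{sec:lax}

We use the Jacobi form of the equation, as in \cite{AN}. The parameters lie on the curve
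\[
\Gamma:\quad X^2=x^4+1-(k+1/k)x^2,\qquad k\ne0,\pm1 .
\]
We uniformise it by $x(\lambda)=\sqrt{k}\,\mathrm{sn}\,\lambda$, $X(\lambda)=\mathrm{cn}\,\lambda\,\mathrm{dn}\,\lambda$ and write its group law additively. For $\ssa,\ssb\in\Gamma$ put $a=x(\ssa)$, $b=x(\ssb)$ and
\[
\cQ_{\ssa,\ssb}(u,v,u',v')=a(uv+u'v')-b(uu'+vv')-x(\ssa-\ssb)\bigl(uv'+vu'-ab(1+uvu'v')\bigr).
\]
Interchanging $\ssa\leftrightarrow\ssb$ and $v\leftrightarrow u'$ changes only the sign of this expression. With $\wt u=u(n+1,m)$ and $\wh u=u(n,m+1)$, Adler's equation is
\begin{equation}\label{adler}
\cQ_{\ssp,\ssq}(u,\wt u,\wh u,\wh{\wt u})=0 .
\end{equation}

The group $G=\{0,\omega_1,\omega_2,\omega_1+\omega_2\}$ of half-periods of $\Gamma$ acts by
\begin{equation}\label{half}
x(\lambda+\omega_1)=-x(\lambda),\qquad x(\lambda+\omega_2)=1/x(\lambda).
\end{equation}
The function $x$ has simple zeros at $0,\omega_1$ and simple poles at the other two points of $G$. Let $E=\Gamma/G$, write $\bar\ssa$ for the image of $\ssa$ in $E$, and let $O=\bar0$. For $\ssa\notin G$ the four solutions of $2\lambda=\ssa$ have a common image $\vartheta_\ssa\in E$, which differs from $O$ and $\bar\ssa$.

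Put $l=x(\lambda)$ and $r=x(\ssa-\lambda)$. The equation $\cQ_{\ssa,\lambda}(u,v,u',v')=0$ says that $v'$ is the image of $u'$ under the M\"obius transformation with matrix
\begin{equation}\label{lax}
\Lambda_\ssa(u,v;\lambda)=\frac1{l-r}
\begin{pmatrix} lu+rv&-a(uv+lr)\\ a(1+lruv)&-(lv+ru)\end{pmatrix}.
\end{equation}
This is the usual Lax matrix \cite{Nijhoff}, with a convenient normalisation. We allow $u,v\in\PP^1$ by passing to homogeneous coordinates. The addition formula $l^2+r^2+2lrX(\ssa)=a^2(1+l^2r^2)$ gives
\begin{equation}\label{det}
\det\Lambda_\ssa=-\bigl(u^2+v^2-a^2(1+u^2v^2)-2uvX(\ssa)\bigr)\,d_\ssa,\qquad d_\ssa=\frac{lr}{(l-r)^2}.
\end{equation}
The function $l-r$ has four simple poles, and its zeros are the four solutions of $2\lambda=\ssa$. Hence $d_\ssa$ is a function on $E$ with divisor $O+\bar\ssa-2\vartheta_\ssa$.

Let $G$ act on $\Gamma\times\PP^1$ by $(\lambda,w)\mapsto(\lambda+\omega_1,-w)$ and $(\lambda,w)\mapsto(\lambda+\omega_2,1/w)$. The quotient is the projectivisation of a vector bundle $F$ of rank two on $E$. A choice of $\lambda\in\Gamma$ identifies the lines in the fibre $F_{\bar\lambda}$ with the points of $\PP^1$. Sections of $\End F$ are matrix functions satisfying
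\begin{equation}\label{equiv}
M(\lambda+\omega_1)=\sigma_3M(\lambda)\sigma_3,\qquad M(\lambda+\omega_2)=\sigma_1M(\lambda)\sigma_1,
\end{equation}
with $\sigma_j$ the Pauli matrices. So $\End F$ is a sum of four line bundles of degree zero, and its holomorphic sections are scalars; that is, $F$ is simple. By Atiyah's classification \cite{Atiyah}, $F$ is the only simple bundle of rank two with its determinant.

It follows from (\ref{half}) that $\Lambda_\ssa$ satisfies (\ref{equiv}). Its only pole on $E$ is a simple one at $\vartheta_\ssa$, and
\begin{equation}\label{values}
\Lambda_\ssa(u,v;0)=-\binom v1(1,\,-u),\qquad \Lambda_\ssa(u,v;\ssa)=\binom u1(1,\,-v).
\end{equation}
The space $H^0(\End F\otimes\cO(\vartheta_\ssa))$ has dimension four, and the first matrices in (\ref{values}) span all $2\times2$ matrices. Evaluation at $\lambda=0$ is therefore injective on this space, which proves the following.

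\begin{lemma}\label{lem:lax}
Let $K\in H^0(\End F\otimes\cO(\vartheta_\ssa))$ have rank one at $\lambda=0$, with kernel $u$ and image $v$. Then $K$ is a constant multiple of $\Lambda_\ssa(u,v)$, and its kernel at $\lambda=\ssa$ is $v$.
\end{lemma}

\section{The B\"acklund transformation and its $N$-cycle}\label{sec:cycle}

Let $N\ge2$. An \emph{$N$-cycle} with B\"acklund parameters $\sst_1,\dots,\sst_N\in\Gamma$ is a list $u_1,\dots,u_N$ of solutions of (\ref{adler}), with $u_{N+1}=u_1$, such that for every $i$
\begin{equation}\label{cycle}
\cQ_{\ssp,\sst_i}(u_i,\wt u_i,u_{i+1},\wt u_{i+1})=0,\qquad
\cQ_{\ssq,\sst_i}(u_i,\wh u_i,u_{i+1},\wh u_{i+1})=0 .
\end{equation}
We call the parameters \emph{admissible} if $\bar\ssp,\bar\ssq,\bar\sst_1,\dots,\bar\sst_N$ are distinct and different from $O$.

Each system in (\ref{cycle}) defines a rank-$N$, 2-valued mapping. It is symmetric in the old and new variables, so after one step one of the two branches leads back to the previous point. Extending the terminology of \cite{AN}, we call an $N$-cycle \emph{canonical} if it never steps back in this way. Other choices of branch move to and fro along the same orbits. The \emph{initial data} are the $N$ values $u_i(0,0)$. As usual, \emph{very general} means outside a countable union of proper subvarieties.

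We give a wide meaning to a parameterisation by hyperelliptic functions. Let $J$ be a finite product of Jacobians of hyperelliptic curves of arbitrary genera, elliptic curves included. Suppose there are $\alpha,\beta\in J$, integers $n_0$ and $n_1\ge1$, and meromorphic functions $R_0,\dots,R_e$ on $J$ such that
\begin{equation}\label{hyp}
\sum_{\nu=0}^e R_\nu(\alpha+j\beta)\,u(n_0+jn_1)^\nu=0\qquad(j=0,1,2,\dots),
\end{equation}
where for each $j$ the $R_\nu$ are holomorphic, and not all zero, at $\alpha+j\beta$. Then we call the sequence $u(n)$ \emph{hyperelliptic}. This allows algebraic functions of Abelian functions, and also formulae that depend on the parity of $n$, like those of \cite{AN}.

\begin{theorem}
Consider a canonical $N$-cycle with admissible parameters and very general initial data.

If $N\le4$, then on each parity class of $n+m$ every $u_i(n,m)$ has the form $R(\alpha+n\beta+m\gamma)$. Here $R$ is a meromorphic function on an elliptic curve, a product of two elliptic curves, or the Jacobian of a curve of genus two.

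In each of the following cases, none of the sequences $n\mapsto u_i(n,m)$ is hyperelliptic:
\begin{itemize}
\item[(a)] $N\ge10$, with arbitrary $k$, $\ssp$ and $\sst_1,\dots,\sst_N$;
\item[(b)] $N\ge7$, with arbitrary $k$ and $\ssp$, and very general $(\sst_1,\dots,\sst_N)$;
\item[(c)] $N\ge5$, with very general $(k,\ssp,\sst_1,\dots,\sst_N)$.
\end{itemize}
\end{theorem}

The proof occupies the next four sections. We begin by solving (\ref{cycle}).

\section{The spectral curve and the solution on the lattice}\label{sec:sol}

Put $g=\lfloor N/2\rfloor$, $h=N-g$ and $\eps=h-g\in\{0,1\}$. Define
\[
\eta=\cO\Bigl(\sum_i\vartheta_{\sst_i}-gO\Bigr),\qquad \eta_0=\eta(-\eps O),\qquad d=\prod_i d_{\sst_i},\qquad D_0=\sum_i\bar\sst_i .
\]
The line bundles $\eta$ and $\eta_0$ have degrees $h$ and $g$. As a section of $\eta^2$, the function $d$ has divisor $D_0+\eps O$. For $\tau\in H^0(\eta_0)\subset H^0(\eta)$ consider the curve
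\begin{equation}\label{curve}
C:\quad \mu^2-\tau\mu+d=0,\qquad\text{that is}\qquad y^2=s,\quad y=2\mu-\tau,\quad s=\tau^2-4d,
\end{equation}
in the total space of $\eta$. Let $S\subset H^0(\eta_0)$ be the open set on which $s$ has simple zeros. It has dimension $g$ and contains $\tau=0$.

For $\tau\in S$ the projection $\pi:C\to E$ is a smooth double cover with involution $\iota$, branched over the divisor $D$ of $s$. This divisor has degree $2h$, and contains $O$ when $N$ is odd. So $C$ has genus $h+1$, and the Prym variety $P=\ker(\Nm:J(C)\to J(E))$ is connected of dimension $h$.

Let $P'$ be the set of line bundles $\cL$ on $C$ with $\det\pi_*\cL\cong\det F$. It is a fibre of the norm map, and so a torsor under $P$. Call $\cL\in P'$ \emph{regular} if $\pi_*\cL\cong F$. This is equivalent to $\pi_*\cL$ being simple, so it is a Zariski open condition.

For regular $\cL$, multiplication by $\mu$ defines a matrix $M\in H^0(\End F\otimes\eta)$ with trace $\tau$ and determinant $d$. It does not depend on the isomorphism $\pi_*\cL\cong F$, which is unique up to a scalar. Conversely, because $C$ is smooth, every such $M$ comes from a unique $\cL$ \cite[Proposition 3.6]{BNR}.

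Regular bundles exist for every $\tau\in S$. Indeed, the off-diagonal sections of $\End F\otimes\eta$ form a space of dimension $2h$, and by (\ref{equiv}) their entries have the form $b(\lambda)$, $b(\lambda+\omega_2)$. The product of these entries is a homogeneous quadratic map to the $2h$-dimensional space $H^0(\eta^2)$ that vanishes only at the origin. It is therefore surjective. Choosing the product to be $s/4$ and adding the scalar matrix $\tau/2$ gives the required $M$.

For $z\in C$ the fibre of $\pi_*\cL$ at $\pi(z)$ consists of the sections of $\cL$ on the divisor $z+\iota z$. Let $\cL[z]$ be the line of those that vanish at $\iota z$. It is the eigenline of $M$ with eigenvalue $\mu(z)$, and $\cL[z]\ne\cL[\iota z]$ when $z\neq\iota z$.

A \emph{state} is a pair $(o,\cL)$ with $\pi(o)=O$ and $\cL\in P'$. For regular $\cL$ we use $\lambda=0$ to define
\[
f(o,\cL)=\cL[o]\in\PP^1 .
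\]
This is a rational function of $(\tau,o,\cL)$. Given $\ssa\notin G$ and a point $z$ above $\bar\ssa$, which we regard as labelled by $\ssa$, put
\begin{equation}\label{step}
T_z(o,\cL)=\bigl(\iota o,\ \cL(o+z-\pi^*\vartheta_\ssa)\bigr).
\end{equation}
This is again a state, because $O+\bar\ssa\sim2\vartheta_\ssa$. The maps $T_z$ commute, and the same linear equivalence gives
\begin{equation}\label{square}
T_{\iota z}=T_z^{-1},\qquad T_z^2(o,\cL)=\bigl(o,\cL(z-\iota z)\bigr).
\end{equation}

\begin{lemma}\label{lem:step}
Let $T_z(o,\cL)=(\iota o,\wt\cL)$ with $\cL$ and $\wt\cL$ regular, and put $u=f(o,\cL)$, $\wt u=f(\iota o,\wt\cL)$. The identity map on meromorphic sections of $\cL$ and $\wt\cL$ induces a non-zero constant multiple of $\Lambda_\ssa(u,\wt u)$. Moreover $\wt u=\cL[z]$, and for every $z'$ above $\bar\ssb\ne O,\bar\ssa$,
\begin{equation}\label{quad}
\cQ_{\ssa,\ssb}\bigl(u,\wt u,\cL[z'],\wt\cL[z']\bigr)=0 .
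\end{equation}
\end{lemma}

\begin{proof}
The inclusion $\cL\subset\cL(o+z)=\wt\cL\otimes\pi^*\cO(\vartheta_\ssa)$ pushes forward to a map $K:F\to F\otimes\cO(\vartheta_\ssa)$. At $O$ its kernel is $\cL[o]$ and its image is $\wt\cL[\iota o]$, while at $\bar\ssa$ its kernel is $\cL[z]$. Lemma \ref{lem:lax} now gives the first two claims. Elsewhere $K$ is invertible and sends $\cL[z']$ to $\wt\cL[z']$, which is (\ref{quad}).
\end{proof}

One consequence is that \emph{$f(o,\cdot)$ is never constant on $P'$}. For $z\ne\iota z$ and general $\cL$, it takes the distinct values $\cL[z]$ and $\cL[\iota z]$ at the states $T_z(\iota o,\cL)$ and $T_{\iota z}(\iota o,\cL)$.

Let $e_i\in C$ be the point above $\bar\sst_i$ at which $\mu=0$. Regarded as a meromorphic function, $\mu$ has divisor
\[
\sum_ie_i+\eps o+g\,\pi^*O-\sum_i\pi^*\vartheta_{\sst_i}.
\]
This is exactly the divisor by which $T_{e_N}\cdots T_{e_1}$ twists $\cL$. Since also $\iota^No=o$, we obtain
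\begin{equation}\label{close}
T_{e_N}\cdots T_{e_1}=\mathrm{id}.
\end{equation}

\begin{proposition}\label{prop:sol}
Let the parameters be admissible, let $\tau\in S$, and choose $o,z_\ssp,z_\ssq\in C$ above $O,\bar\ssp,\bar\ssq$. For very general $\cL\in P'$,
\begin{equation}\label{sol}
u_i(n,m)=f\bigl(T_{z_\ssp}^{\,n}\,T_{z_\ssq}^{\,m}\,T_{e_{i-1}}\cdots T_{e_1}(o,\cL)\bigr)
\end{equation}
is an $N$-cycle. Every canonical $N$-cycle with very general initial data has this form, with $\tau$ and $\cL$ very general.
\end{proposition}

\begin{proof}
For very general $\cL$, all the countably many bundles in (\ref{sol}) are regular and all the values are finite. By Lemma \ref{lem:step}, the last two arguments in (\ref{quad}) are the values of $f$ at $T_{z'}(o,\cL)$ and $T_{z'}T_z(o,\cL)$. Taking for $z,z'$ any two of $z_\ssp,z_\ssq,e_i$ gives (\ref{adler}) and (\ref{cycle}). The chain closes by (\ref{close}).

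The triples $(\tau,o,\cL)$ form a variety of pure dimension $g+h=N$. On the dense open set where the bundles at $n=m=0$ are regular, consider the map to the initial data in $(\PP^1)^N$. The isomorphism that realises (\ref{close}) is multiplication by $\mu$, so Lemma \ref{lem:step} gives
\begin{equation}\label{mono}
\Lambda_{\sst_N}(u_N,u_1)\cdots\Lambda_{\sst_1}(u_1,u_2)=\mathrm{const}\cdot M
\end{equation}
with a non-zero constant. As $\det M=d$, the initial data determine $M$ up to sign, and hence leave finitely many possibilities for $(\tau,o,\cL)$. The map thus has finite fibres and is dominant, and very general data come from very general triples.

The first system in (\ref{cycle}) says that $\wt u_{i+1}$ is the image of $\wt u_i$ under the invertible matrix $\Lambda_{\sst_i}(u_i,u_{i+1};\ssp)$. By (\ref{mono}), its solutions correspond to the eigenlines of $M$ at $\bar\ssp$. For general $\tau$ we have $\bar\ssp\notin D$, since this holds at $\tau=0$. There are then exactly two solutions, given by $T_{z_\ssp}$ and $T_{\iota z_\ssp}=T_{z_\ssp}^{-1}$. The same holds for $\ssq$. So a canonical cycle agrees with (\ref{sol}) on the two axes for some choice of $z_\ssp,z_\ssq$. The remaining values are determined by (\ref{adler}), because the Lax matrices involved are invertible.
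\end{proof}

\section{A necessary condition for hyperelliptic parameterisation}\label{sec:crit}

Consider any algebraic family of polarised abelian varieties of dimension $h\ge2$ over a smooth irreducible variety $\cS$. Fix a point of $\cS$ and let $W$ be the space of holomorphic 1-forms on its fibre. A tangent vector $\xi$ defines a symmetric bilinear form on $W$, the derivative of the period matrix:
\[
B_\xi(w_1,w_2)=\langle\nabla_\xi w_1,w_2\rangle .
\]
Here $\nabla$ is the Gauss-Manin connection and the bracket is the polarisation. For the Jacobians of a family of curves, $B_\xi(w_1,w_2)$ is a constant multiple of the pairing of the Kodaira-Spencer class of $\xi$ with the quadratic differential $w_1w_2$ \cite[Chapter XI]{ACG}. In particular, it depends only on that product.

We call the point \emph{special} if there are a hyperplane $U\subset W$ and a linear map $A:U\to W$, not a multiple of the inclusion, such that
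\begin{equation}\label{special}
B_\xi(Aw_1,w_2)=B_\xi(w_1,Aw_2)\qquad\text{for all }w_1,w_2\in U\text{ and all }\xi .
\end{equation}
Only the class of $A$ modulo the inclusion and up to scale matters, so the pairs $(U,A)$ range over a compact variety. The special points therefore form a closed analytic subset of $\cS$.

\begin{proposition}\label{prop:crit}
If some point of $\cS$ is not special, then the very general fibre is simple and receives no non-zero homomorphism from the Jacobian of a hyperelliptic curve.
\end{proposition}

\begin{proof}
Abelian subvarieties of fibres, and homomorphisms from hyperelliptic Jacobians to fibres, are parameterised by countably many algebraic families (cf.\ \cite[Remark 2.1]{NP}). If the conclusion fails, one such family dominates $\cS$. Over some open ball we then have a holomorphic family either of proper non-zero abelian subvarieties, or of hyperelliptic curves $Y$ with non-zero homomorphisms $\varphi$ from $J(Y)$ to the fibre. It suffices to show that every point of the ball is special.

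Suppose that $e$ is a flat self-adjoint endomorphism of the first cohomology that preserves $W$ and is not scalar on it. Then $B_\xi(ew_1,w_2)=B_\xi(w_1,ew_2)$. Restricting $e$ to a hyperplane that contains a non-eigenvector shows that the point is special. For a family of subvarieties we take for $e$ the orthogonal projection.

For a family of curves, let $\varphi_\dagger$ be the adjoint of $\varphi^*$ with respect to the polarisations. Both maps are flat and preserve holomorphic forms, and $e=\varphi_\dagger\varphi^*$ is non-zero on $W$ by positivity. We are done unless $e$ is scalar on $W$. So we may rescale $\varphi_\dagger$ and identify $W$ with a space of differentials on $Y$, on which $\varphi_\dagger$ is the identity. For a holomorphic differential $\omega$ on $Y$ and $w\in W$, the number $B_\xi(\varphi_\dagger\omega,w)$ is a fixed multiple of $\langle\nabla_\xi\omega,w\rangle_Y$. It therefore depends only on the product $\omega w$.

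Write $Y$ as a double cover of the $\zeta$-line, and identify its holomorphic differentials in the usual way with polynomials in $\zeta$ of degree less than the genus. If $c\in\CC$ is not a common zero of $W$, put
\[
U_c=\{w\in W:\ w(c)=0\},\qquad A_cw=\varphi_\dagger\Bigl(\frac{w}{\zeta-c}\Bigr).
\]
Then $B_\xi(A_cw_1,w_2)$ depends only on $w_1w_2/(\zeta-c)$, so (\ref{special}) holds.

It remains to see that some $A_c$ is not a multiple of the inclusion. Take independent $w_1,w_2\in W$ and write $w_j=a_0a_j$, with $a_1,a_2$ coprime polynomials of maximal degree $\delta\ge1$. The vector
\[
v_c=a_2(c)w_1-a_1(c)w_2\in W
\]
is non-zero for every $c\in\CC$, and vanishes at $\zeta=c$. It is a polynomial of degree $\delta$ in $c$, with leading coefficient $v_\infty\in W$, say. The quotient $v_c/(\zeta-c)$ is a polynomial of degree $\delta-1$ in $c$ with leading coefficient $-v_\infty$. Since $\varphi_\dagger v_\infty=v_\infty$, the polynomial $A_cv_c$ also has degree exactly $\delta-1$.

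If every $A_c$ were a multiple of the inclusion, then $A_cv_c=\kappa(c)v_c$ for a rational function $\kappa$. As $v_c$ is never zero, $\kappa$ would be a polynomial. The right-hand side would then be zero or have degree at least $\delta$, which is a contradiction.
\end{proof}

\section{The Prym varieties of the $N$-cycles}\label{sec:prym}

Let $\cS$ be the variety of all $(k,\ssp,\sst_1,\dots,\sst_N,\tau)$ such that $\ssp\notin G$, the $\bar\sst_i$ are distinct and different from $O$, and $\tau\in S$. In case (a) of the theorem we fix $k$, $\ssp$ and the $\sst_i$ at the given values. In case (b) we fix $k$ and $\ssp$, and in case (c) we fix nothing. In each case $\cS$ is smooth and irreducible, and carries the family of Prym varieties $P$.

\begin{proposition}\label{prop:prym}
In each of the cases {\rm(a)}, {\rm(b)} and {\rm(c)}, the variety $\cS$ has a point that is not special.
\end{proposition}

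The holomorphic forms on $P$ are the differentials $w\,d\lambda/y$ with $w\in W=H^0(\eta)$. Up to a non-zero constant, $B_\xi(w_1,w_2)$ is the pairing of the Kodaira-Spencer class of $(E,D)$ in $H^1(T_E(-D))$ with the quadratic differential $w_1w_2\,(d\lambda)^2/s$; see \cite[section 2.1]{MP}. If $E$ is fixed and the branch points $b$ move with velocities $\dot b$, this pairing is
\begin{equation}\label{rauch}
\sum_{b\in D}\dot b\ \frac{w_1w_2}{\partial s}(b),\qquad \partial=\frac{d}{d\lambda}.
\end{equation}
(The derivative of a section at one of its zeros does not depend on a trivialisation.) Thus (\ref{special}) says that the sections
\[
\Delta(w_1,w_2)=w_1\,Aw_2-w_2\,Aw_1\in H^0(\eta^2)
\]
pair to zero with every tangent vector. Let $Z$ be their span.

\begin{lemma}\label{lem:span}
If $h\ge3$ and $A$ is not a multiple of the inclusion, then $\dim Z\ge h-2$.
\end{lemma}

\begin{proof}
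The base divisor of the hyperplane $U$ has degree at most one. If $\Delta$ vanished identically, $A$ would be multiplication by a meromorphic function on $E$ with at most one simple pole. Such a function is constant, so $\Delta\ne0$.

Divide all sections by the common zeros of $U+AU$. Evaluation of $w\mapsto(w,Aw)$ then has rank at least one at every point of $E$, and rank two outside a finite set. Counting dimensions, $w$ and $Aw$ have no common zero for general $w\in U$. If now $\Delta(w,w_2)=0$, the function $w_2/w=Aw_2/Aw$ has no poles and is constant. So $\Delta(w,\cdot)$ has a one-dimensional kernel on $U$, and $\dim U=h-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prym}]
At $\tau=0$ the branch divisor is $D_0+\eps O$. In case (c), at a general $k$, every deformation of $(E,D)$ is tangent to $\cS$. A special point would then have $Z=0$, contrary to Lemma \ref{lem:span}, since $h\ge3$. In case (b) the points of $D_0$ move independently. By (\ref{rauch}), at a special point with $\tau=0$ every section in $Z$ vanishes on $D_0$, and so is a multiple of $d$. This again contradicts Lemma \ref{lem:span}, since $h\ge4$.

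In case (a) we have $h\ge g\ge5$. Suppose that every $\tau\in S$ is special.

\emph{Step 1: a limit at $\tau=0$.} Let $\chi$ be the canonical section of $\cO(\eps O)$, and write $\tau=\chi\tau_0$, $d=\chi d_0$ and $s=\chi s_0$, so that $s_0=\chi\tau_0^2-4d_0$. When $\tau_0$ varies in the direction $\rho\in H^0(\eta_0)$, the zeros of $s_0$ move with velocity $-2\chi\tau_0\rho/\partial s_0$. The remaining branch point, if there is one, stays at $O$. By (\ref{rauch}), the condition (\ref{special}) reads
\[
\sum_{s_0(b)=0}\frac{\tau_0\,\rho\,\Delta}{(\partial s_0)^2}(b)=0\qquad\text{for all }\rho\in H^0(\eta_0).
\]
Replace $\tau_0$ by $\delta\tau_0$, divide by $\delta$ and let $\delta\to0$. By compactness of the set of pairs $(U,A)$, for \emph{every} $\tau_0\in H^0(\eta_0)$ there is a pair, with $A$ not a multiple of the inclusion, such that
\begin{equation}\label{limit}
\sum_{b\in D_0}\frac{\tau_0\,\rho\,\Delta}{(\partial d_0)^2}(b)=0\qquad\text{for all }\rho\in H^0(\eta_0).
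\end{equation}

The spaces $H^0(\eta_0)$ and $H^0(\eta)$ restrict injectively to $D_0$. By the residue theorem they are orthogonal under the perfect pairing $\sum_{b\in D_0}(\rho w/\partial d_0)(b)$. Their dimensions add up to $N$, so each is the annihilator of the other. Hence (\ref{limit}) gives a unique alternating bilinear map $\Omega:U\times U\to H^0(\eta)$ with
\begin{equation}\label{omega}
\tau_0\,\Delta=\Omega\,\partial d_0\qquad\text{on }D_0 .
\end{equation}

\emph{Step 2: $\Omega$ is proportional to $\Delta$.} Let $I:U\to W$ be the inclusion. Adding a multiple of $I$ to $A$ does not change $\Delta$, so we may assume that $A$ is injective. Regard $I$ and $A$ as 1-forms on $U$ with values in $H^0(\eta)$. Then $\Delta=I\wedge A$, and so $I\wedge\Delta=A\wedge\Delta=0$.

By (\ref{omega}), $I\wedge\Omega$ vanishes on $D_0$. It therefore equals $\theta\cdot d$ for a constant 3-form $\theta$ on $U$. Taking the wedge product with $I$ gives $I\wedge\theta=0$. The components of $I$ span $U^*$ and $\dim U\ge4$, so $\theta=0$. Thus $I\wedge\Omega=0$, and in the same way $A\wedge\Omega=0$.

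The forms $I$ and $A$ are independent over the function field of $E$, because $\Delta\neq0$. It follows that $\Omega=\psi\Delta$ for a meromorphic section $\psi$ of $\eta^{-1}$.

\emph{Step 3: reduction to degree two.} Let $\sigma$ be a section whose divisor is the base divisor of $Z$. Since $Z\subset H^0(\eta^2)$ has dimension at least $h-2\ge3$, the Riemann-Roch theorem shows that $\sigma$ has degree at most $h+2$. The sections $\Delta(w_1,w_2)/\sigma$ have no common zero. So $\gamma=\psi\sigma$ is holomorphic, and we can cancel these sections from (\ref{omega}).

Multiply $\sigma$ and $\gamma$ by a common section to make the degree of $\sigma$ exactly $h+2$. We have shown that for every $\tau_0$ there are a line bundle $\cG$ of degree two, a non-zero $\sigma\in H^0(\eta\otimes\cG)$ and $\gamma\in H^0(\cG)$ with
\begin{equation}\label{key}
\tau_0\,\sigma=\gamma\,\partial d_0\qquad\text{on }D_0 .
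\end{equation}

\emph{Step 4: the contradiction.} Let $\gamma_0$ be the canonical section of $\cG_0=\cO(\bar\sst_1+\bar\sst_2)$, and put $D_1=D_0-\bar\sst_1-\bar\sst_2$. Take $\tau_0=\gamma_0\tau_1$, with $\tau_1$ a general section of $\eta_0\otimes\cG_0^{-1}$. This bundle has degree $g-2\ge3$, so $\tau_1$ has no zero on $D_1$.

If $\gamma=0$ in (\ref{key}), then $\sigma$ vanishes at the $g+h-2>h+2$ points of $D_1$, which is impossible. So $\gamma\ne0$, and (\ref{key}) shows that it vanishes at $\bar\sst_1$ and $\bar\sst_2$. Hence $\cG\cong\cG_0$ and $\gamma=\kappa\gamma_0$ with $\kappa\in\CC$, and
\begin{equation}\label{key2}
\tau_1\,\sigma=\kappa\,\partial d_0\qquad\text{on }D_1 .
\end{equation}
The existence of a non-zero solution $(\sigma,\kappa)\in H^0(\eta\otimes\cG_0)\oplus\CC$ of this linear system is a closed condition on $\tau_1$. It therefore holds for all $\tau_1$.

Fix $i\ge3$. The bundle $\eta_0\otimes\cG_0^{-1}(-\bar\sst_i)$ has degree at least two and so has no base points. We can thus choose $\tau_1$ to vanish at $\bar\sst_i$ and at no other point of $D_1$. Then (\ref{key2}) forces $\kappa=0$, and $\sigma\neq0$ vanishes on $D_1-\bar\sst_i$. This divisor has degree $g+h-3\ge h+2$, so $g=5$ and
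\[
\eta\otimes\cG_0\cong\cO(D_1-\bar\sst_i).
\]
Taking $i=3$ and $i=4$ makes the distinct points $\bar\sst_3$ and $\bar\sst_4$ linearly equivalent on $E$. This is the required contradiction.
\end{proof}

\section{The solutions and hyperelliptic functions}

Before returning to the lattice we must check that the motion on $P$ is not periodic.

\begin{lemma}\label{lem:torsion}
In each of the three cases, the class $z_\ssp-\iota z_\ssp\in P$ has infinite order at a very general point of $\cS$.
\end{lemma}

\begin{proof}
We first find a point of $\cS$ at which $\bar\ssp\in D$. In cases (b) and (c), take $\tau=0$ and $\sst_1=\ssp$.

In case (a), consider the affine hyperplane $\tau(\bar\ssp)=2\sqrt{d(\bar\ssp)}$ in $H^0(\eta_0)$. A multiple zero of $s$ cannot occur at a zero of $d$, since the zeros of $d$ are simple. At any other point $b$, it occurs only if $\tau$ has the same value and derivative as a branch of $2\sqrt d$. As $\deg\eta_0\ge5$, this imposes two independent conditions on the hyperplane when $b\ne\bar\ssp$, and one when $b=\bar\ssp$. So the general point of the hyperplane lies in $S$.

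If the lemma were false, a fixed non-zero multiple of $z_\ssp-\iota z_\ssp$ would vanish throughout $\cS$. Near the point just found this class is close to the origin. Torsion points of a given order are isolated, so the class would be zero on a whole neighbourhood. Since $C$ is not rational, this means that $z_\ssp=\iota z_\ssp$ there. But $\bar\ssp\notin D$ at a general point of $\cS$.
\end{proof}

\begin{proof}[Proof of the theorem]
By Proposition \ref{prop:sol} the cycle is given by (\ref{sol}), with $\tau$ and $\cL$ very general.

Let $N\le4$, so that $h\le2$. There is an isogeny $J\to P$ with $J$ principally polarised. Such a $J$ is an elliptic curve, a product of two elliptic curves, or the Jacobian of a curve of genus two \cite[Corollary 11.8.2]{BL}. The maps $T_{z_\ssp}^2$ and $T_{z_\ssp}T_{z_\ssq}$ fix $o$ and translate $P'$, and they generate the shifts that preserve the parity of $n+m$. Choose $\beta,\gamma\in J$ so that $2\beta$ and $\beta+\gamma$ lift these two translations. Pulling $f$ back to $J$ gives the stated form.

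Now consider cases (a), (b) and (c). Very general parameters of the stated kind, together with a very general $\tau$, give a very general point of $\cS$. By Propositions \ref{prop:crit} and \ref{prop:prym} and Lemma \ref{lem:torsion}, we know three things: $P$ is simple; it receives no non-zero homomorphism from a hyperelliptic Jacobian; and $z_\ssp-\iota z_\ssp$ has infinite order.

Suppose that $u(n)=u_i(n,m)$ satisfies (\ref{hyp}). Passing to a subprogression we may take $n_1$ even. Then (\ref{square}) gives
\[
u(n_0+jn_1)=f(o',\cL'+jc),\qquad c=\tfrac12n_1(z_\ssp-\iota z_\ssp),
\]
for some state $(o',\cL')$, where we write the action of $P$ additively. The Zariski closure $H$ of $\{j(\beta,c):j\ge0\}$ is a subgroup of $J\times P$. After passing to a further subprogression it is connected. It projects onto $P$, because $P$ is simple and $c$ has infinite order.

If $H\cap(\{0\}\times P)$ were finite, $H$ would be isogenous to a subvariety of $J$. By Poincar\'e reducibility $P$ would be a quotient of $J$, which is impossible. Since $P$ is simple, it follows that $H\supset\{0\}\times P$.

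The rational function $\sum_\nu R_\nu\, f(o',\cdot)^\nu$ on the coset $(\alpha,\cL')+H$ is regular and zero on a Zariski dense set that includes $(\alpha,\cL')$. It therefore vanishes identically. Restricting to $\{\alpha\}\times P'$ gives a non-trivial polynomial equation with constant coefficients for $f(o',\cdot)$. That function would then be constant, contrary to what we showed after Lemma \ref{lem:step}.
\end{proof}

We add some remarks on these results.

\subsection*{Remark 1}
For $N=2$ the space of $\tau$ is one-dimensional and $P$ is an elliptic curve depending on the initial data, as in \cite{AN}. The alternation of $o$ and $\iota o$ in (\ref{step}) corresponds to the oscillation of period two found there. For odd $N$ we have $o=\iota o$, and no distinction of parity is needed. For $N=3,4$ the variety $P$ is an abelian surface with a polarisation of type $(1,2)$. Genus two curves whose Jacobians are isogenous to such Prym surfaces are described in \cite{EF}.

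\subsection*{Remark 2}
The Jacobian of $C$ maps onto $P$. So for every $N$ the solutions (\ref{sol}) are Abelian functions of a curve of genus $h+1$, which covers the line with degree four. The coefficients of $\tau$, taken up to a common sign, are $\lfloor N/2\rfloor$ independent first integrals of the mappings (\ref{cycle}). The mappings are thus integrable in the algebraic sense. We have not discussed their Poisson structure.

\subsection*{Remark 3}
Propositions \ref{prop:crit} and \ref{prop:prym} give a statement that does not mention the lattice. On any elliptic curve, let $\eta$ be a line bundle of degree at least five and let $d\in H^0(\eta^2)$ have simple zeros. Then for very general $\tau\in H^0(\eta)$, the Prym variety of $y^2=\tau^2-4d$ is simple and contains no hyperelliptic curve. Indeed, the proof of case (a) for even $N$ uses nothing else about $\eta$ and $d$.

\subsection*{Remark 4}
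Step 4 of section \ref{sec:prym} needs $g\ge5$. For $5\le N\le9$ we have not decided whether there are exceptional values of the parameters for which the very general $N$-cycle is hyperelliptic. Nor does the theorem exclude hyperelliptic $N$-cycles with special initial data.

\section{Conclusion}

The $N$-cycles of the BT of Adler's equation are Abelian functions on Prym varieties of dimension $\lceil N/2\rceil$. Up to $N=4$ these reduce to functions of genus at most two, which extends the elliptic solutions of \cite{AHN,AN}. From $N=5$ onwards the very general cycle cannot be written in hyperelliptic functions of any genus, even when algebraic operations are allowed. From $N=10$ onwards this is true for every modulus and all admissible parameters.

The obstruction of section \ref{sec:crit} involves only the first derivative of the periods at a single point of the space of integrals. It can therefore be tested on other algebraically integrable systems, where it is often unknown whether a solution in Prym theta functions can be rewritten in hyperelliptic ones.

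\end{document}
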